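\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hd}{\mathcal H_d}
\newcommand{\Ld}{\mathcal L_d}
\newcommand{\Lp}{\mathcal L_p}
\newcommand{\EE}{\mathcal E}
\newcommand{\nn}{\mathcal N}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the asymptotics of\\ $k$-nearest neighbor Riesz energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardin, Saff, and Vlasiuk determined the leading term of the minimal $k$-nearest neighbor Riesz energy on a rectifiable set, with a weight and an external field, and the limiting distribution of near-minimizers. We give a short proof of their theorem. The lower bound comes from letting the number of points vary, the upper bound from shifting a periodic configuration, and the limiting distribution from differentiating the lower bound in the external field. No separation or covering estimate for minimizers is needed.
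\end{abstract}

\section{Introduction and main result}

A common way to spread $N$ points over a $d$-dimensional compact set $A\subset\R^p$ is to minimize the Riesz energy
\[
E_s(x_1,\dots,x_N)=\sum_{i\ne j}\|x_i-x_j\|^{-s}.
\]
For $s>d$ and rectifiable $A$, the minimum has order $N^{1+s/d}$ and the minimizers become uniformly distributed. This is the poppy-seed bagel theorem \cite{HS,BHS}. Other densities can be produced with a weight \cite{BHS} or an external field \cite{HSV17}.

The sum $E_s$ has about $N^2$ terms, and keeping only the $k$ nearest neighbors of each point leaves $kN$. Hardin, Saff, and Vlasiuk \cite{HSV} showed that the truncated energy obeys the same law for every $s>0$ and $k\ge1$. Their proof develops the framework of \cite{HSV20}. It establishes separation and covering estimates for near-minimizers, passes from cubes to unions of cubes, compact sets, and rectifiable sets, and finds the limiting density by exchanging points between pairs of shrinking balls.

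The proof given here does not examine minimizers. We reward each point with one unit, subtract a multiple of the energy, and maximize over configurations of all sizes. The resulting set function is subadditive, and points that are too close together can simply be deleted. This takes the place of the separation theorem of \cite{HSV} and of the geometric lemmas behind it. It also gives a lower bound valid for all configurations and all fields, whose derivative in the field is the limiting density. Thus the exchange argument and the differentiation of measures are not needed either. Apart from basic measure theory, we quote one fact: a rectifiable set is covered, up to a null set, by countably many $C^1$ manifolds.

The theorem is stated in Section~\ref{sec:statement}. Section~\ref{sec:geometry} explains the strategy and collects the elementary tools, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:connections}, on which the proof does not depend, discusses the full energy $E_s$ and non-Euclidean norms.

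Each of the devices we combine has appeared elsewhere. Freeing the number of points is the grand-canonical ensemble of statistical mechanics, and tiling with corridors belongs to the same theory; see \cite{Fisher,Ruelle} and, for Riesz gases, \cite{Lewin}. A similar Lagrangian formulation is used for quantization in \cite{GLL}. Averaging over shifts is the Bassalygo--Elias argument from coding theory. The volume count in Lemma~\ref{lem:rect} comes from the regularity lemma of Borodachov, Hardin, and Saff \cite{BHS}. Cohn and Salmon \cite{CS} use both of these for their subadditive packing bound functions, and their treatment is the closest to ours in the unweighted case. Deducing equidistribution by differentiation in the field goes back to Szpiro, Ullmo, and Zhang \cite{SUZ}, and is applied to Fekete points in \cite{BBW}.

\subsection{Preliminaries}

Let $1\le d\le p$ be integers. The norm $\|\cdot\|$ is Euclidean if $d<p$ and arbitrary if $d=p$; Section~\ref{sec:norms} shows that other norms cannot be allowed when $d<p$. We write $\Ld$ for Lebesgue measure and $\Hd$ for Hausdorff measure, normalized to agree with $\Ld$ on $\R^d$. The volume of the unit ball in $\R^m$ is $v_m$, with $v_0=1$, and $S(t)$ is the closed $t$-neighborhood of a set $S$. A compact set $A\subset\R^p$ is \emph{$(\Hd,d)$-rectifiable} if $\Hd(A)<\infty$ and $A$ is, up to an $\Hd$-null set, a countable union of Lipschitz images of compact subsets of $\R^d$. Its \emph{Minkowski content}, when the limit exists, is
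\[
\mathcal M_d(A)=\lim_{t\to0^+}\frac{\Lp(A(t))}{v_{p-d}\,t^{p-d}} .
\]

A function $w:A\times A\to[0,\infty]$ is a \emph{CPD-weight} if
\begin{enumerate}
\item[(a)] it is continuous at $(x,x)$, as a function on $A\times A$, for $\Hd$-a.e.\ $x\in A$;
\item[(b)] it has a positive lower bound on some neighborhood of the diagonal;
\item[(c)] it is bounded on each closed subset of $A\times A$ that misses the diagonal.
\end{enumerate}

For an entry $x$ of $\omega_N\in A^N$, let $\nn_k(x;\omega_N)$ consist of the $k$ other entries nearest to $x$, or of all other entries if $N\le k$. Ties may be broken by any rule. Given $s>0$ and a field $V:A\to(-\infty,\infty]$, put
\[
E^k_s(\omega_N;w,V)=\sum_{x\in\omega_N}\ \sum_{y\in\nn_k(x;\omega_N)}\frac{w(x,y)}{\|x-y\|^{s}}+N^{s/d}\sum_{x\in\omega_N}V(x),
\]
and let $\EE^k_s(A,N;w,V)$ be the infimum of this energy over $A^N$. A sequence $\omega_N\in A^N$ is \emph{asymptotically optimal} if $E^k_s(\omega_N;w,V)/\EE^k_s(A,N;w,V)\to1$. The counting measure of $\omega_N$ is $\nu(\omega_N)=\frac1N\sum_{x\in\omega_N}\delta_x$.

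\subsection{Asymptotics of \texorpdfstring{$k$}{k}-energies}\label{sec:statement}

With $q_d=[0,1]^d$, define
\begin{equation}\label{eq:C}
C^k_{s,d}=\liminf_{N\to\infty}\frac{\EE^k_s(q_d,N;1,0)}{N^{1+s/d}} .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{HSV}}]\label{thm:main}
Let $s>0$ and $k\ge1$. The lower limit in \eqref{eq:C} is a limit, and $0<C^k_{s,d}<\infty$. Let $A\subset\R^p$ be compact and $(\Hd,d)$-rectifiable with $\mathcal M_d(A)=\Hd(A)$, let $w$ be a CPD-weight, and let $V$ be lower semicontinuous. If $w(x,x)+V(x)$ is finite on a set of positive $\Hd$-measure, then
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\EE^k_s(A,N;w,V)}{N^{1+s/d}}
=\int_A\Bigl(C^k_{s,d}\,w(x,x)\rho(x)^{1+s/d}+V(x)\rho(x)\Bigr)\,d\Hd(x),
\end{equation}
where
\begin{equation}\label{eq:rho}
\rho(x)=\left(\frac{(L_1-V(x))_+}{C^k_{s,d}(1+s/d)\,w(x,x)}\right)^{d/s}
\end{equation}
and $L_1$ is determined by $\int_A\rho\,d\Hd=1$. In this case $\nu(\omega_N)$ converges weak-star to $\rho\,d\Hd$ for every asymptotically optimal sequence. Otherwise, and in particular if $\Hd(A)=0$, the limit in \eqref{eq:main} is $+\infty$.
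\end{theorem}

Here $u_+=\max\{u,0\}$, $1/\infty=0$, and $0\cdot\infty=0$.

\subsection{Notational conventions}

From now on $A$, $w$, and $V$ satisfy the hypotheses of the theorem. We abbreviate
\[
\sigma=s/d,\qquad C=C^k_{s,d},\qquad h(x)=w(x,x),
\]
drop the indices of $E^k_s$ and $\EE^k_s$, and omit the arguments $w\equiv1$ and $V\equiv0$. By (b), a configuration with a repeated point has infinite energy, so we treat configurations as finite sets. A set is \emph{$r$-separated} if all distances between its points exceed $r$. Every $d$-dimensional subspace of $\R^p$ is identified isometrically with $\R^d$.

\section{Geometry of nearest neighbor energies}\label{sec:geometry}

\subsection{Proof strategy and a problem with a free number of points}

We prove the two halves of \eqref{eq:main} separately, first without weight and field. The upper bound is a direct construction on nearly flat pieces of $A$. For the lower bound we use the set functions
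\[
P_r(S)=\sup\bigl\{\#\omega-r^sE(\omega):\ \omega\subset S\text{ finite}\bigr\},
\qquad
P(S)=\limsup_{r\to0^+}r^dP_r(S),
\]
where $\omega=\emptyset$ is allowed. We show that $P$ is at most an explicit multiple of $\Hd$ on compact subsets of $A$, and then sum this bound over small cells.

For $x\in\omega$, let $e(x,\omega)=\sum_{y\in\nn_k(x;\omega)}\|x-y\|^{-s}$, so that $E(\omega)=\sum_{x\in\omega}e(x,\omega)$. The number $e(x,\omega)$ is the largest sum of at most $k$ of the terms $\|x-y\|^{-s}$, $y\in\omega\setminus\{x\}$. This description gives the three properties of the energy that we need.
\begin{itemize}
\item[(i)] \emph{Monotonicity.} If $x\in\omega'\subset\omega$, then $e(x,\omega')\le e(x,\omega)$.
\item[(ii)] \emph{Scaling.} If $t>0$ and $\|\varphi(x)-\varphi(y)\|\ge t\|x-y\|$ on $\omega$, then $E(\varphi(\omega))\le t^{-s}E(\omega)$.
\item[(iii)] \emph{Gluing.} Let $\omega$ be a disjoint union of sets $\omega^j$. If $w\le b_j$ on $\omega^j\times\omega^j$, and $w(x,y)\|x-y\|^{-s}\le M$ whenever $x$ and $y$ lie in different sets, then
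\[
E(\omega;w)\le\sum_jb_jE(\omega^j)+kM\,\#\omega .
\]
\end{itemize}
For (iii), observe that the neighbors of $x\in\omega^j$ that lie in $\omega^j$ contribute at most $b_je(x,\omega^j)$, and each other neighbor contributes at most $M$.

\begin{lemma}\label{lem:P}
The following statements hold for every $r>0$.
\begin{enumerate}
\item[(1)] If $S\subset S_1\cup\dots\cup S_m$, then $P_r(S)\le\sum_jP_r(S_j)$. Hence $P(S)\le\sum_jP(S_j)$.
\item[(2)] If $t>0$ and $\varphi:S\to S'$ satisfies $\|\varphi(x)-\varphi(y)\|\ge t\|x-y\|$, then $P_r(S)\le P_{tr}(S')$. Hence $P(S)\le t^{-d}P(S')$.
\item[(3)] The supremum defining $P_r(S)$ may be restricted to $r$-separated sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), split $\omega\subset S$ into disjoint sets $\omega^j\subset S_j$. By (i), $E(\omega)\ge\sum_jE(\omega^j)$. Part (2) follows from (ii). For (3), suppose that $x\in\omega$ has another point of $\omega$ within distance $r$. By (i),
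\[
r^sE(\omega)-r^sE(\omega\setminus\{x\})\ge r^se(x,\omega)\ge1,
\]
so deleting $x$ does not decrease $\#\omega-r^sE(\omega)$. Repeat until the set is $r$-separated.
\end{proof}

\subsection{Nearly flat pieces}

For $\lambda>1$, call a set $K\subset\R^p$ \emph{$\lambda$-flat} if the orthogonal projection $\pi$ onto some $d$-dimensional subspace satisfies $\|\pi(x)-\pi(y)\|\ge\lambda^{-1}\|x-y\|$ on $K$. When $d=p$, every set is $\lambda$-flat, with $\pi$ the identity. A compact $\lambda$-flat set satisfies
\begin{equation}\label{eq:flat}
\lambda^{-d}\Hd(K)\le\Ld(\pi(K))\le\Hd(K),
\qquad
\Lp(K(t))\ge v_{p-d}\,t^{p-d}\lambda^{-d}\Hd(K).
\end{equation}
The last inequality follows from Fubini's theorem, since $K(t)$ contains a $(p-d)$-dimensional ball of radius $t$ over each point of $\pi(K)$.

\begin{lemma}\label{lem:pieces}
Let a Borel set $G\subset A$ be covered by countably many Borel sets $S_i$, and let $\lambda>1$ and $\varepsilon>0$. There are finitely many disjoint compact $\lambda$-flat sets $K_j\subset G$, each of positive measure and contained in some $S_i$, such that $\Hd(G\setminus\bigcup_jK_j)<\varepsilon$.
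\end{lemma}

\begin{proof}
By \cite[Theorem 3.2.29]{Federer}, $\Hd$-almost all of an $(\Hd,d)$-rectifiable set lies in a countable union of $d$-dimensional $C^1$ submanifolds of $\R^p$. Every point of such a manifold has a $\lambda$-flat neighborhood in it, as one sees by projecting onto the tangent plane. Thus countably many $\lambda$-flat Borel sets cover almost all of $A$. Intersect them with the sets $G\cap S_i$ and make the intersections disjoint. Since $\Hd(A)<\infty$, we can keep finitely many of these and approximate each from inside by a compact set, losing less than $\varepsilon$ in measure. Discard the null sets.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Asymptotics on cubes and flat sets}

\begin{lemma}\label{lem:upper}
We have $0<C<\infty$, and every compact $K\subset\R^d$ with $\Ld(K)>0$ satisfies
\[
\limsup_{N\to\infty}\frac{\EE(K,N)}{N^{1+\sigma}}\le\frac{C}{\Ld(K)^{\sigma}} .
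\]
In particular, the lower limit in \eqref{eq:C} is a limit.
\end{lemma}

\begin{proof}
Fix an $n$-point set $\gamma\subset q_d$ and $\lambda>1$. Let $g>0$ be the least distance between two of the cubes $q_d+\lambda j$, $j\in\Z^d$. Given $N$, define $\ell>0$ by $N(\lambda\ell)^d=n\Ld(K)$, and consider the periodic sets
\[
\Gamma_z=z+\ell(\gamma+\lambda\Z^d),\qquad z\in[0,\lambda\ell)^d .
\]
The mean of $\#(\Gamma_z\cap K)$ over $z$ is $n\Ld(K)/(\lambda\ell)^d=N$. So for some $z$ we can select an $N$-point set $\omega_N\subset\Gamma_z\cap K$.

Each period cell $z+\lambda\ell(j+[0,1)^d)$ contains one translate of $\ell\gamma$. The cells that meet $K$ lie in $K(\lambda\ell\diam q_d)$, whose measure tends to $\Ld(K)$ as $N\to\infty$. Their number is therefore at most $(1+o(1))N/n$. By (i)--(iii),
\[
E(\omega_N)\le(1+o(1))\frac Nn\,\ell^{-s}E(\gamma)+kN(\ell g)^{-s}.
\]
Substituting the value of $\ell$, we obtain
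\begin{equation}\label{eq:periodic}
\limsup_{N\to\infty}\frac{\EE(K,N)}{N^{1+\sigma}}
\le\frac{\lambda^s}{\Ld(K)^\sigma}\left(\frac{E(\gamma)}{n^{1+\sigma}}+\frac{k}{g^sn^\sigma}\right).
\end{equation}
The case $K=q_d$ shows that $C<\infty$. Now let $n\to\infty$ along sets $\gamma$ with $E(\gamma)/n^{1+\sigma}\to C$, and then let $\lambda\to1$. This proves the asserted inequality.

To see that $C>0$, put $m=\lfloor(N/2)^{1/d}\rfloor$ and $r=(\diam q_d)/m$. The cube is a union of $m^d$ cubes of diameter $r$, so Lemma~\ref{lem:P}(3) gives $N-r^s\EE(q_d,N)\le P_r(q_d)\le m^d\le N/2$. Hence $C\ge2^{-1-\sigma}(\diam q_d)^{-s}$.
\end{proof}

The lower bound will be expressed through a Legendre transform. Let $c=\max_{t\ge0}(t-Ct^{1+\sigma})$. For $0<a<\infty$ and $u\in\R$, calculus gives
\begin{equation}\label{eq:Phi}
\Phi(a,u):=\max_{t\ge0}\bigl(ut-Cat^{1+\sigma}\bigr)=c\,u_+\Bigl(\frac{u_+}{a}\Bigr)^{1/\sigma},
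\qquad
\partial_u\Phi(a,u)=\left(\frac{u_+}{C(1+\sigma)a}\right)^{1/\sigma},
\end{equation}
and the maximum is attained at $t=\partial_u\Phi(a,u)$. Both functions extend continuously by zero to $a=\infty$ and to $u=-\infty$.

\begin{lemma}\label{lem:flat}
Every compact $K\subset\R^d$ satisfies $P(K)\le c\,\Ld(K)$.
\end{lemma}

\begin{proof}
Let $0<\theta<1$. By \eqref{eq:C}, there is an $n_0$ such that every $\omega\subset q_d$ with $n\ge n_0$ points has $E(\omega)\ge\theta Cn^{1+\sigma}$. For such $\omega$,
\[
r^d\bigl(n-r^sE(\omega)\bigr)\le r^dn-\theta C(r^dn)^{1+\sigma}\le\Phi(\theta,1).
\]
For $n<n_0$ the left side is at most $r^dn_0$. Letting $r\to0$ and then $\theta\to1$ gives $P(q_d)\le c$. By Lemma~\ref{lem:P}(2), $P(Q)\le c\,\Ld(Q)$ for every cube $Q$ with sides parallel to the axes. Cover $K$ by finitely many such cubes of total volume close to $\Ld(K)$, and apply Lemma~\ref{lem:P}(1).
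\end{proof}

\subsection{Passing to rectifiable sets}

The hypothesis $\mathcal M_d(A)=\Hd(A)$ is used only in the next lemma.

\begin{lemma}\label{lem:rect}
Every compact $F\subset A$ satisfies $P(F)\le c\,\Hd(F)$.
\end{lemma}

\begin{proof}
For $d=p$ this is Lemma~\ref{lem:flat}, so let $d<p$. Fix $0<\eta<1/4$. By Lemma~\ref{lem:pieces}, there are $\lambda\in(1,1+\eta)$ and finitely many disjoint compact $\lambda$-flat sets, each contained in $F$ or in $A\setminus F$, whose union $K$ satisfies
\begin{equation}\label{eq:deficit}
\Hd(A)-\lambda^{-d}\Hd(K)<\eta^{d+1}.
\end{equation}
Applying Lemma~\ref{lem:P}, Lemma~\ref{lem:flat}, and \eqref{eq:flat} to the pieces contained in $F$, we find
\begin{equation}\label{eq:KF}
P(K\cap F)\le c\,\lambda^d\,\Hd(F).
\end{equation}

Let $\omega\subset F$ be $r$-separated, and split it into $\omega'=\omega\cap K(2\eta r)$ and $\omega''=\omega\setminus\omega'$. Below, $r$ is smaller than a threshold that does not depend on $\omega$.

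Send each point of $\omega'$ to a nearest point of $K$. The image lies in $K\cap F$, since the other pieces are at positive distance from $F$. Distances in $\omega'$ exceed $r$ and change by at most $4\eta r$, so Lemma~\ref{lem:P}(2) gives $P_r(\omega')\le P_{(1-4\eta)r}(K\cap F)$.

The balls of radius $\eta r$ centered at the points of $\omega''$ are disjoint and lie in $A(\eta r)\setminus K(\eta r)$. The $\eta r$-neighborhoods of the pieces of $K$ are also disjoint. Hence $\mathcal M_d(A)=\Hd(A)$, \eqref{eq:flat}, and \eqref{eq:deficit} imply
\[
\#\omega''\cdot v_p(\eta r)^p\le\Lp(A(\eta r))-\Lp(K(\eta r))\le v_{p-d}(\eta r)^{p-d}\,\eta^{d+1}.
\]
By Lemma~\ref{lem:P}(1),
\[
\#\omega-r^sE(\omega)\le P_r(\omega')+\#\omega''\le P_{(1-4\eta)r}(K\cap F)+\frac{v_{p-d}}{v_p}\,\eta\,r^{-d}.
\]
By Lemma~\ref{lem:P}(3), the right side bounds $P_r(F)$. With \eqref{eq:KF} this yields
\[
P(F)\le c\left(\frac{1+\eta}{1-4\eta}\right)^d\Hd(F)+\frac{v_{p-d}}{v_p}\,\eta ,
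\]
and we let $\eta\to0$.
\end{proof}

\subsection{Including the weight and the external field}

By (b) and compactness, there is a $\delta_0\in(0,1)$ such that $w(x,y)\ge\delta_0$ whenever $\|x-y\|\le\delta_0$. In particular, $h\ge\delta_0$. The function $h$ is $\Hd$-measurable by (a).

\begin{proposition}\label{prop:lower}
For every upper semicontinuous $u:A\to[-\infty,\infty)$ and every sequence $\omega_N\in A^N$,
\[
\limsup_{N\to\infty}\left(\int u\,d\nu(\omega_N)-\frac{E(\omega_N;w)}{N^{1+\sigma}}\right)\le\int_A\Phi(h,u)\,d\Hd .
\]
\end{proposition}

\begin{proof}
Fix $0<\delta\le\delta_0$. Among parallel hyperplanes, only countably many meet $A$ in positive measure. A suitable rectangular grid therefore partitions $A$ into finitely many nonempty Borel cells $S$ with $\diam S\le\delta$ and $\Hd(\overline S)=\Hd(S)$. Put
\[
u_S=\max\Bigl\{\delta,\ \sup_Su\Bigr\},\qquad
a_S=\min\Bigl\{\delta^{-1},\ \inf\{w(x,y):x\in S,\ y\in A,\ \|x-y\|\le\delta\}\Bigr\}.
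\]
The expression under the upper limit equals $N^{-1}\sum_ST_S$, where
\[
T_S=\sum_{x\in\omega_N\cap S}\Bigl(u(x)-N^{-\sigma}\sum_{y\in\nn_k(x;\omega_N)}w(x,y)\|x-y\|^{-s}\Bigr).
\]
If $S$ contains at most $k$ points of $\omega_N$, then $T_S\le ku_S$. Otherwise each of these points has its $k$ nearest neighbors within distance $\delta$, and (i) gives
\[
T_S\le u_S\,\#(\omega_N\cap S)-N^{-\sigma}a_SE(\omega_N\cap S)\le u_SP_r(\overline S),
\qquad r^d=\frac1N\Bigl(\frac{a_S}{u_S}\Bigr)^{1/\sigma}.
\]
By Lemma~\ref{lem:rect} and \eqref{eq:Phi},
\[
\limsup_{N\to\infty}\frac1N\sum_ST_S\le\sum_Su_S\Bigl(\frac{u_S}{a_S}\Bigr)^{1/\sigma}P(\overline S)\le\sum_S\Phi(a_S,u_S)\,\Hd(S).
\]
Now let $\delta\to0$ along a sequence, with $S$ the cell containing a given point $x$. Then $u_S\to u(x)_+$ by upper semicontinuity, and $a_S\to h(x)$ for almost every $x$ by (a). The numbers $\Phi(a_S,u_S)$ are uniformly bounded, because $a_S\ge\delta_0$ and $u$ is bounded above. By bounded convergence, the last sum tends to $\int_A\Phi(h,u)\,d\Hd$.
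\end{proof}

Suppose that $h+V$ is finite on a set of positive measure. The function $L\mapsto\int_A\partial_u\Phi(h,L-V)\,d\Hd$ is finite and continuous, vanishes for $L\le\min V$, increases strictly where it is positive, and tends to infinity. It therefore equals $1$ at a unique point $L_1$. The density $\rho=\partial_u\Phi(h,L_1-V)$ in \eqref{eq:rho} is thus well defined and bounded. Let $I$ denote the right side of \eqref{eq:main}. Since $t=\rho$ attains the maximum in \eqref{eq:Phi}, we have $\Phi(h,L_1-V)=(L_1-V)\rho-Ch\rho^{1+\sigma}$. Integration gives
\begin{equation}\label{eq:dual}
I=L_1-\int_A\Phi(h,L_1-V)\,d\Hd ,
\end{equation}
and in particular $I$ is finite.

\begin{proposition}\label{prop:upper}
If $h+V$ is finite on a set of positive measure, then
\[
\limsup_{N\to\infty}\frac{\EE(A,N;w,V)}{N^{1+\sigma}}\le I .
\]
\end{proposition}

\begin{proof}
Adding a constant to $V$ adds it to both sides, so we may assume $V\ge1$. Fix $\lambda>1$. Let $G$ be the Borel set of points $x$ such that $w$ is continuous at $(x,x)$ and $\rho(x)>0$. On $G$, both $h$ and $V$ are finite and positive. So every point of $G$ has a relatively open neighborhood $O\subset A$ with $\sup_{O\times O}w\le\lambda\inf_{O\times O}w<\infty$, and countably many of these cover $G$. Intersect them with the sets $\{\lambda^i\le V<\lambda^{i+1}\}$, $i\ge0$, and apply Lemma~\ref{lem:pieces}. Since $\rho$ is bounded, we obtain finitely many disjoint compact $\lambda$-flat sets $K_j\subset G$ of positive measure such that
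\[
\theta:=\sum_j\int_{K_j}\rho\,d\Hd\ge\lambda^{-1},
\qquad
b_j:=\sup_{K_j\times K_j}w\le\lambda\inf_{K_j}h,
\qquad
V_j:=\sup_{K_j}V\le\lambda\inf_{K_j}V .
\]

Put $m_j=\theta^{-1}\int_{K_j}\rho\,d\Hd$, and choose integers $N_j\ge0$ with $\sum_jN_j=N$ and $N_j/N\to m_j$. Apply Lemma~\ref{lem:upper} to the projection of $K_j$ and lift the points back to $K_j$, which does not decrease distances. By (ii) and \eqref{eq:flat}, this gives $N_j$-point sets $\omega^j\subset K_j$ with
\[
E(\omega^j)\le\bigl(\lambda^sC\,\Hd(K_j)^{-\sigma}m_j^{1+\sigma}+o(1)\bigr)N^{1+\sigma}.
\]
By (c), property (iii) applies to $\bigcup_j\omega^j$ with $M$ independent of $N$. Hence
\[
\limsup_{N\to\infty}\frac{\EE(A,N;w,V)}{N^{1+\sigma}}\le\sum_j\Bigl(\lambda^sC\,b_j\,\Hd(K_j)^{-\sigma}m_j^{1+\sigma}+V_jm_j\Bigr).
\]
We have $m_j\le\lambda\int_{K_j}\rho\,d\Hd$, so H\"older's inequality gives $\Hd(K_j)^{-\sigma}m_j^{1+\sigma}\le\lambda^{1+\sigma}\int_{K_j}\rho^{1+\sigma}\,d\Hd$. The sum is therefore at most $\lambda^{s+\sigma+2}I$. Let $\lambda\to1$.
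\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $C$ are in Lemma~\ref{lem:upper}. Let $L\in\R$ and let $f:A\to\R$ be continuous. Proposition~\ref{prop:lower} with $u=L-V-f$ shows that every sequence $\omega_N\in A^N$ satisfies
\begin{equation}\label{eq:key}
\liminf_{N\to\infty}\left(\frac{E(\omega_N;w,V)}{N^{1+\sigma}}+\int f\,d\nu(\omega_N)\right)\ge L-\int_A\Phi(h,L-V-f)\,d\Hd .
\end{equation}
First take $f=0$. If $h+V=\infty$ almost everywhere, the right side equals $L$. As $L$ is arbitrary, the limit in \eqref{eq:main} is $+\infty$. Otherwise take $L=L_1$. The right side equals $I$ by \eqref{eq:dual}, and together with Proposition~\ref{prop:upper} this proves \eqref{eq:main}.

In the latter case, let $\omega_N$ be asymptotically optimal, so that $E(\omega_N;w,V)/N^{1+\sigma}\to I$. Apply \eqref{eq:key} with $L=L_1$ and with $tf$ in place of $f$, where $0<t\le1$. Subtracting \eqref{eq:dual} and dividing by $t$ gives
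\[
\liminf_{N\to\infty}\int f\,d\nu(\omega_N)\ge\int_A\frac{\Phi(h,L_1-V)-\Phi(h,L_1-V-tf)}{t}\,d\Hd .
\]
By \eqref{eq:Phi}, the integrand is uniformly bounded and tends to $f\rho$ as $t\to0$. Thus the lower limit is at least $\int_Af\rho\,d\Hd$. The same inequality for $-f$ shows that $\int f\,d\nu(\omega_N)\to\int_Af\rho\,d\Hd$.
\end{proof}

\section{Connections to other interactions}\label{sec:connections}

\subsection{The full hypersingular energy}

For $s>d$, Theorem~\ref{thm:main} also holds with $k=\infty$, that is, when all pairs interact. This is the poppy-seed bagel theorem with both a weight and a field, which forms part of \cite[Theorem 1.4]{HSV}. Properties (i) and (ii) remain true, and the error term in (iii) becomes the sum over all pairs from different sets. The proof changes in three places.
\begin{itemize}
\item In \eqref{eq:periodic}, the term $kg^{-s}n^{-\sigma}$ becomes $n^{1-\sigma}\sum_{j\in\Z^d\setminus\{0\}}\dist(q_d,q_d+\lambda j)^{-s}$. It is finite and tends to zero as $n\to\infty$, because $s>d$.
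\item In Proposition~\ref{prop:lower}, the bound $T_S\le u_SP_r(\overline S)$ holds for every cell, by dropping the pairs from different cells.
\item In Proposition~\ref{prop:upper}, the gluing error is $O(N^2)=o(N^{1+\sigma})$.
\end{itemize}

\subsection{Non-Euclidean norms}\label{sec:norms}

It is remarked in \cite{HSV} that any norm may be used. Our proof confirms this for $d=p$. For $d<p$ the statement can fail, because different planes can have different constants.

Take $d=2$, $p=3$, and $\|x\|=\max\{(x_1^2+x_2^2)^{1/2},|x_3|\}$. Theorem~\ref{thm:main} applies inside each plane with its induced norm and gives that plane a constant $C$, and hence a constant $c$. The existence of the limit \eqref{eq:C} gives $P(q_2)\ge c$, so $P(q_2)=c$ by Lemma~\ref{lem:flat}. Let $D$ be the largest number of points per unit area in a subset of the plane with all distances at least $1$. Lemma~\ref{lem:P}(3) gives $c\le D$. Testing $P_r(q_2)$ with an optimal packing of minimal distance $\ell r$, where $\ell>1$, gives $c\ge(1-k\ell^{-s})\ell^{-2}D$. Thus $c\to D$ as $s\to\infty$.

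For the plane $x_3=0$ we have $D=2/\sqrt3$, the density of the hexagonal packing. For the plane $x_2=0$ we have $D=1$, or $D=4/\pi$ if area is replaced by the Hausdorff measure of the norm. With either normalization, the two constants differ for large $s$.

\end{document}
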